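# Good real perturbations in arbitrary corank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finitely determined germs $(\mathbb C^n,0)\to(\mathbb C^p,0)$, $n<p$, having a real perturbation whose image carries the homology of the complex image. For $7n\le 6p$, and in some further dimensions, we prove that such a germ has corank one as soon as a multiple point space of positive dimension contributes to that homology. This gives necessary and sufficient conditions for a good real perturbation to exist. In each codimension, the result covers all but at most seven of Mather's nice dimensions. A corank two germ from $\mathbb C^6$ to $\mathbb C^9$ shows that the hypothesis on the multiple point spaces is needed.

## 1. Introduction

The image of an unstable map germ usually acquires homology when the germ is perturbed to a stable map. A real perturbation is called *good* if this homology is already present in the real image. The basic problem, which goes back to Mond [Mo], is to decide which germs have such a perturbation.

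Breva Ribes and Giménez Conejero [BG] found a strong obstruction for germs of corank one: the multiple point spaces of positive dimension must have Milnor number at most one. They knew no example of corank two, and suggested that their condition might characterize the germs with good real perturbations. The difficulty in higher corank is that the multiple point spaces are no longer isolated complete intersection singularities, and can be singular even for stable maps.

For an $\mathscr A$-finite germ $f:(\mathbb C^n,0)\to(\mathbb C^p,0)$ with $n<p$, and for $k\ge2$, let
$$d_k=p-k(p-n)$$
be the expected dimension of the $k$-th multiple point space $D^k$. Let $\mu_k$ be the rank of the alternating homology of $D^k$ for a stable perturbation. The reduced homology of the stable image has rank $\sum_k\mu_k$. Our main result is the following.

**Theorem 6.1.** *Suppose that $7n\le6p$ or $6n\le5p+5$. Let $f$ be a real $\mathscr A$-finite germ with $\mu_k>0$ for some $k$ such that $d_k>0$. Then $f$ has a good real perturbation if, and only if:*

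1. *$f$ has corank one;*
2. *each singular $D^k(f)$ with $d_k>0$ is an $A_1$ singularity whose real quadratic form is definite;*
3. *if $d_k=0$ for some $k$, there is a real stable perturbation for which all points of $D^k$ are real.*

If $p-n$ does not divide $n$, the third condition is empty, and the hypothesis just says that the stable image has non-trivial reduced rational homology. The essential point is the necessity of the first condition. It comes from a statement valid in all dimensions.

**Theorem 5.4.** *If $f$ has corank at least two and has a good real perturbation, then $\mu_k=0$ for every $k\le6$ such that $d_k>0$.*

This fails for $d_k=0$. Section 7 gives a corank two germ with a good real perturbation whose image has the rational homology of $S^2$.

Mather's nice dimensions with $n<p$ are given by $7n<6p+8$ if $p-n\ge4$, and by $7n<6p+9$ otherwise [Ma]. For each value of $p-n$, at most seven of them lie outside the range of Theorem 6.1. We do not settle these cases, which require local algebras of length at least seven.

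Good real perturbations of plane curves were constructed by A'Campo [AC] and Guseĭn-Zade [GZ]. Marar and Mond [MM] solved the problem for $(n,p)=(2,3)$. Germs of corank one and $\mathscr A_e$-codimension one were treated in [CMW, Ho2]. In higher corank, Mond and Wik Atique [MW] proved that a particular germ from $\mathbb C^5$ to $\mathbb C^6$ has no good real perturbation. Our use of Smith theory descends from [Mo, BG]. We combine it with intersection cohomology modulo two and with a study of the real Hilbert scheme of points.

### 1.1. Structure of the article

Section 2 collects the necessary facts on multiple points and Hilbert schemes. In Section 3 we prove that the smoothings of a real local algebra of length at most six into real points form a connected germ. Section 4 deduces that a good real perturbation forces $\mu_k\le1$ for $k\le 6$ with $d_k>0$, in any corank. Higher corank is excluded in Section 5. The characterization and the example occupy Sections 6 and 7.

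## 2. Preliminaries

### 2.1. Multiple points and real perturbations

A general reference is [MN]. Throughout, $f$ is the complexification of a real analytic germ, is $\mathscr A$-finite, and admits a stable perturbation. Its local algebra is $Q(f)$. A superscript $\mathbb R$ denotes real points.

Let $P$ be the space of polynomial maps $\mathbb C^n\to\mathbb C^p$ of degree at most some large integer, and put $m=\dim P$. The maps $f_q=f+q$ form a versal unfolding. Fix a closed Milnor ball $B\subset\mathbb C^p$, then a small ball $T\subset P$ about $0$, and restrict $f_q$ to $f_q^{-1}(B)$. The family is trivial near $\partial B$, and each $f_q$ has finitely many unstable values.

By versality, we may take any real stable perturbation to be the real part of a stable $f_q$ with $q\in T^{\mathbb R}$. As in [BG], it is *good* if each non-zero Betti number of the complex image equals the corresponding Betti number of the real image.

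Put
$$U_k(q)=\{(x_1,\dots,x_k):\ x_i\text{ distinct},\ f_q(x_1)=\dots=f_q(x_k)\in B\}.$$
The symmetric group $\Sigma_k$ acts freely on this set. For stable $f_q$ its closure is $D^k(f_q)$. The rational alternating homology of $D^k(f_q)$ is dual to the alternating part of $H_c^*(U_k(q);\mathbb Q)$. These groups form the first page of the image-computing spectral sequence, or ICSS [GM], in which a class of degree $i$ on $D^k$ has total degree $i+k-1$. The same holds over $\mathbb R$.

### 2.2. Complex deformations

Fix $k\ge2$ with $d=d_k\ge0$, and omit $k$ from the notation. Define
$$\beta(q)=(-1)^d\chi_c\big(U(q)/\Sigma_k\big).$$
The sets $U(q)$, $q\in T$, form a manifold $\mathcal U$ of dimension $d+m$. Let $j:\mathcal U\to\mathcal D$ be its inclusion in its closure. Let $\mathcal I$ be the intersection complex of $\mathcal D$ over $\mathbb F_2$, normalized to be the constant sheaf on $\mathcal U$. There are natural morphisms
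$$j_!\mathbb F_2\longrightarrow\mathbb F_2\longrightarrow\mathcal I,$$
equivariant for complex conjugation.

The next lemma is a form of Houston's concentration theorem [Ho1]; compare also [LPZ]. For the properties of perverse sheaves used in its proof, see [KS, Sc].

**Lemma 2.1.**

1. *For every $q\in T$, and over any field, $H_c^*(U(q))$ and $H_c^*(U(q)/\Sigma_k)$ are concentrated in degree $d$. Their dimensions are $k!\,\beta(q)$ and $\beta(q)$.*
2. *The function $\beta$ is lower semicontinuous, $\beta(0)=0$, and $\beta(q)=\mu_k$ if $f_q$ is stable.*
3. *Let $f_q$ be stable and $X=D^k(f_q)$. The map $H^i(\mathcal D;\mathcal I)\to H^i(X;\mathcal I)$ is bijective for $i<d$ and injective for $i=d$. Moreover, $H^i(X;\mathcal I)=0$ for $i>d$, and $H_c^d(U(q);\mathbb F_2)\to H^d(X;\mathcal I)$ is onto.*

*Proof.* The $k$-fold fibre product of the unfolding is defined by $(k-1)p$ equations in a manifold of dimension $kn+m$. Its constant sheaf therefore lies in ${}^pD^{\ge d+m}$. The complement of $\mathcal U$ in this product is stratified by the analogous manifolds for smaller $k$, whose expected dimensions are larger. By induction, the extension by zero of the constant sheaf of $\mathcal U$ lies in ${}^pD^{\ge d+m}$. By dimension, it is perverse after a shift by $d+m$. In particular, $j_!\mathbb F_2\to\mathcal I$ is an epimorphism of shifted perverse sheaves.

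Push either complex forward by the finite map to $B\times T$, and pull it back along an analytic arc in $T$. The result lies in ${}^pD^{\ge d+1}$. Its vanishing cycles are supported at the finitely many unstable values of the special member. Hence the specialization map from the special to the nearby fibre is bijective on cohomology below degree $d$, and injective in degree $d$. Stein vanishing gives zero cohomology above degree $d$.

At $q=0$, the fibre product and its diagonals are cones, so $H_c^*(U(0))=0$. Arcs through $0$ and constructibility now give the concentration for every $U(q)$. Its cochain complex can be taken to be a bounded complex of free modules over the group algebra. Free modules are both projective and injective, so this complex is homotopy equivalent to one module in degree $d$. This gives the concentration for the quotient, also with sign coefficients. The dimensions follow from Euler characteristics. Injectivity of specialization gives (2).

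Only the last assertion of (3) remains. It follows from Stein vanishing on $X$, applied to the perverse kernel of $j_!\mathbb F_2\to\mathcal I$. ∎

Consequently the complex ICSS degenerates, and the stable image has reduced Poincaré polynomial $\sum_k\mu_kt^{d_k+k-1}$.

### 2.3. Hilbert schemes

For $k\le6$, the scheme $\mathrm{Hilb}^k(\mathbb C^n)$ is irreducible of dimension $kn$, and every local scheme of length $k$ is a limit of curvilinear local schemes [Mz]. There are finitely many local algebras of these lengths, and all admit positive gradings [Po].

We give the Hilbert scheme its reduced structure and stratify it by isomorphism type. The strata are the orbits of local coordinate changes, so this is a Whitney stratification. If $Z$ has ideal $I$ and stratum $S$, then
$$T_ZS=\operatorname{im}\big(\mathcal O_Z^n\to\operatorname{Hom}(I,\mathcal O_Z)\big),$$
where $\mathcal O_Z^n$ is regarded as a space of vector fields. If a map germ at $Z$ is a submersion on $S$, integrating these fields makes it the projection of a product, compatibly with isomorphism types. The same is true over $\mathbb R$.

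Let $\mathcal H$ be the space of pairs $(Z,q)$ such that $f_q$ is constant on $Z$, with value in $B$. It is smooth over the Hilbert scheme, and the projection $\pi:\mathcal H\to T$ is proper. For such a pair, of any length, put
$$L_{Z,q}:\mathcal O_Z^n\to(\mathcal O_Z/\mathbb C)^p,\quad\theta\mapsto df_q(\theta),\qquad K(Z,q)=(\operatorname{coker}L_{Z,q})^*.$$
The map $L_{Z,q}$ factors through $T_ZS$.

**Definition 2.2.** The scheme $Z$ is *critical* for $f_q$ if $K(Z,q)\ne0$.

Evaluation on polynomial maps embeds $K(Z,q)$ in $P^*$. Its image is the annihilator of the image of $d\pi$ on the stratum of $(Z,q)$. Critical schemes are thus the stratified critical points of $\pi$. By Mather's infinitesimal criterion, $f_q$ is stable over a point exactly when the whole fibre over that point is not critical.

## 3. Real smoothings of local algebras

Let $\mathcal C$ be the subset of the real Hilbert scheme formed by unordered sets of $k$ distinct real points.

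**Theorem 3.1.** *Let $Z$ be a real scheme of length $k\le6$ supported at the origin.*

1. *The germ of $\mathcal C$ at $Z$ is non-empty and connected.*
2. *If $Z$ is not curvilinear, there is a real analytic arc $Z_t$, $t\in(-\varepsilon,\varepsilon)$, of schemes with real support, such that $Z_0=Z$ and its derivative $\dot Z$ is not tangent to the stratum of $Z$.*

The Hilbert scheme is locally the product of the miniversal base of $Z$ and a manifold, so both statements are independent of the embedding. The algebras to be considered are the following (cf. [Po]):

- those with Hilbert function $(1,r,1,\dots,1)$;
- the plane algebras with ideals
$$(g)+\mathfrak m^3,\quad(xy,x^3+y^3),\quad(x^2+y^2,x^3-3xy^2),\quad(x^2,y^3),$$
$$(xy,x^3,y^4),\quad(x^2-\alpha y^3,xy^2,y^4),\quad\mathfrak m^3,$$
where $g$ is a non-zero quadratic form and $\alpha\in\{0,1\}$;
- those with Hilbert function $(1,3,2)$, which are graded and correspond to pencils of conics.

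### 3.1. A scaling argument

In each case we choose a family $\mathcal M$ of schemes into which every scheme near $Z$ can be moved by a coordinate change near the identity. It is invariant under a scaling of the coordinates with positive weights, and the scaling extends continuously to parameter zero. This defines a limit map $\mathrm{in}:\mathcal M\to\mathcal M_0$ onto a manifold containing $Z$.

Any path can be scaled down close to its limit. Thus (1) holds if $\mathcal C\cap\mathrm{in}^{-1}(V)$ is non-empty and connected for small balls $V$ about $Z$.

In our cases, linear coordinate changes act on $\mathcal M_0$ with finitely many orbits. The reduced schemes in $\mathcal M$ form a smooth irreducible variety, so the preimage of the open orbits is dense in $\mathcal C\cap\mathcal M$. Orbits of codimension at least two do not disconnect $V$. By homogeneity, it suffices to check two conditions:

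- **(F)** Over each open orbit, the fibres of $\mathrm{in}$ in $\mathcal C$ are non-empty and connected.
- **(W)** Each orbit of codimension one is crossed by the image of a path in $\mathcal C\cap\mathcal M$.

### 3.2. Hilbert function $(1,r,1,\dots,1)$

If $\mathfrak m^2=0$, the configurations are the sets of $r+1$ affinely independent points of $\mathbb R^r$. They form a connected set, because a transposition reverses orientation.

Otherwise the ideal can be written as
$$I_g=(xy_i,\ y_iy_l-g_{il}x^a,\ x^{a+1}),\qquad a\ge2,$$
where $g$ is a symmetric matrix of size $r-1$. On a nearby scheme, $1,x,\dots,x^a,y_1,\dots,y_{r-1}$ is a basis. Let $\lambda$ be the coefficient of $x^a$ in this basis. The form $\lambda(\varphi\psi)$ is non-degenerate on the span of $1,\dots,x^a$. Subtracting polynomials in $x$ makes the $y_i$ orthogonal to that span.

Let $\mathcal M$ consist of all schemes with this basis and this orthogonality. On them, $xy_i$ is a combination of $1$ and the $y_l$. With weight $2$ for $x$ and weight $a$ for each $y_i$, the limit is $I_g$, where $g_{il}=\lambda(y_iy_l)$.

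Fix a non-degenerate $g$. An ordered configuration over $g$ is given by two pieces of data:

- positions $x_i$ and non-zero weights $\lambda_i$, with a prescribed number of each sign, satisfying
$$\sum_i\lambda_ix_i^b=0\quad(b<a),\qquad\sum_i\lambda_ix_i^a=1;\tag{3.1}$$
- a basis with Gram matrix $g$ of the orthogonal complement of $1,\dots,x^a$ in $\mathbb R^k$.

For fixed positions and signs, the closed polyhedron of weights has a vertex. By (3.1), the vertex is a divided difference on exactly $a+1$ distinct positions. Moving towards it makes the other $r-1$ weights small, and their positions can then be moved freely. Hence the first datum ranges over a connected set, up to permutation.

The second datum is a torsor under $O(g)$. For each sign occurring in $g$, we can give two weights of that sign the same value and position. Their transposition acts as the reflection in a vector whose square has that sign. Such reflections generate $\pi_0O(g)$, which proves (F). For (W), let one of the small weights pass through zero.

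### 3.3. Points on a conic

For $(g)+\mathfrak m^3$, take the schemes of length five lying on a unique conic. For the three complete intersections, take the intersections of a conic and a cubic with no common point at infinity. This is enough because a cubic term in the first equation can be removed by a coordinate change. For $(xy,x^3,y^4)$, the Morse lemma lets us take the schemes on curves $xy=t$ with basis $1,x,x^2,y,y^2,y^3$. We use weights $(4,3)$ in this last case and $(1,1)$ in the others.

Condition (W) concerns $(x^2)+\mathfrak m^3$ and $(x^2,y^3)$. It holds because five points on a parabola, and the transverse intersection $x^2=1$, $y^3=y$, persist when the equations are perturbed.

If the quadratic part is $x^2+y^2$, translate the conic to $|z|^2=t>0$, where $z=x+iy$. Five points on it are unrestricted. Six points are subject only to $\prod z_i=t^3$, and such configurations are the image of the convex set of arguments
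$$\vartheta_1<\dots<\vartheta_6<\vartheta_1+2\pi,\qquad\sum\vartheta_i=0.$$
Both fibres are connected.

If the quadratic part is $xy$, translate the conic to $xy=t$. The configurations with $t\ne0$ are dense. Their points are unrestricted, except that $\prod x_i=t^3$ for $(xy,x^3+y^3)$. Those with a given sign of $t$ and with $b$ points in $x>0$ form a connected set $[\pm,b]$.

At $t=0$ there are configurations with $u$ non-zero points on the $x$-axis and $v$ on the $y$-axis, as follows.

| Ideal | $(u,v)$ |
|---|---|
| $(xy)+\mathfrak m^3$ | $(3,2)$ or $(2,3)$ |
| $(xy,x^3,y^4)$ | $(3,3)$ or $(2,4)$ |
| $(xy,x^3+y^3)$ | $(3,3)$, with equal products on the two axes |

If $u'$ and $v'$ of these points are positive, the configuration joins $[+,u'+v']$ to $[-,u'+v-v']$. Increasing both $u'$ and $v'$ joins $[+,b]$ to $[+,b+2]$. For each allowed $v$, every non-empty $[-,b]$ is joined to some $[+,b']$ with $b'\equiv b+v\pmod2$. This proves (F): in the first two rows $v$ takes both parities, and in the third $[+,b]$ is empty for odd $b$.

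For $\mathfrak m^3$, we need the connectedness of the set of six points *not* on a conic. In the unordered configuration space, its complement is the zero set of an alternating determinant. Consider the part of this hypersurface formed by points on smooth conics, and by points on two crossing lines, away from the node, distributed as $(3,3)$ or $(2,4)$. This part is smooth, and the rest has codimension at least two.

It is connected by the second row of the table, together with the passage from ellipses to hyperbolas through parabolas. It is also one-sided, since rotating a regular hexagon by $\pi/3$ induces an odd permutation. Its complement is therefore connected.

### 3.4. Points on a cubic

For $(x^2-\alpha y^3,xy^2,y^4)$, take all schemes with basis $1,y,x,y^2,xy,y^3$, and use weights $(3,2)$. Then $\mathcal M_0$ is the $\alpha$-line. Six points on $x^2=y+\alpha y^3$ with $\sum x_i\ne0$ give (W). It remains to prove (F) for $\alpha=1$.

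After completing the square, a configuration satisfies unique equations
$$x^2=\rho(y),\qquad x\,b(y)+a(y)=0,$$
with $\rho$ a monic cubic, $b$ a monic quadratic and $\deg a\le3$. These equations define a Gorenstein scheme of length seven. Our six monomials span the kernel of a dualizing functional on it, so they are a basis on each subscheme of length six. A configuration thus amounts to a triple $(\rho,a,b)$ and a discarded point.

Generically, $w=\rho b^2-a^2$ has seven simple real roots. The triple is then equivalent to $w$, $b$ and a square root $a$ of $-w$ modulo $b^2$. We can move $b$ until it has two distinct real roots, which lie where $w<0$. The remaining discrete data are the intervals containing these roots, the signs of $a$ at them, and the discarded root of $w$.

Let $\eta$ be a root of $b$. Consider a triple with $w=(y-\eta)^2w_1$, $a(\eta)=0$ and $|a'(\eta)|$ large. Then $\rho(\eta)>0$, so the seven points are still real and distinct. For small $a(\eta)$, the double root splits as
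$$y-\eta\sim\frac{-a(\eta)}{a'(\eta)\pm\sqrt{\rho(\eta)}\,b'(\eta)}.$$
The product of the two denominators is $-w_1(\eta)$. Changing the sign of $a(\eta)$ therefore gives two moves:

- If $w_1(\eta)<0$, two roots *jump* across $\eta$. Their direction can be chosen through the sign of $a'(\eta)$.
- If $w_1(\eta)>0$, they stay on opposite sides of $\eta$, and only the sign of $a(\eta)$ *flips*.

Jumps bring the roots of $b$ into the first two bounded intervals where $w<0$. Flips then produce all signs. Finally, when $b$ has non-real roots, the roots of $w$ move freely, and the discarded root can cross its neighbours. This proves (F).

### 3.5. Pencils of conics

For Hilbert function $(1,3,2)$, take the schemes of length six which span $3$-space and impose independent conditions on quadrics. The open orbits in $\mathcal M_0$ have ideals
$$\Big(x_1x_2,\ x_1x_3,\ x_2x_3,\ \sum\varepsilon_ix_i^2\Big),\qquad\varepsilon_i\ne0.$$
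Either all coordinates are real, or conjugation exchanges the indices $2$ and $3$.

In a scheme with this limit, the first three equations define a flat deformation of the three axes. Indeed, a lifted linear relation between them omits one of the squares $x_i^2$, and so cannot involve the fourth equation. Fix distinct $b_1,b_2,b_3$ compatible with conjugation. Using the miniversal deformation of the axes, the equations become, after a translation,
$$(b_i-b_l)x_ix_l=a_lx_i-a_ix_l,\qquad\sum(\varepsilon_ix_i^2+c_ix_i)+c_0=0.$$

Generically all $a_i$ are non-zero, and the curve is $x_i=a_i/(t-b_i)$. Put $R=\prod(t-b_i)$. The configuration is the set of roots in $\mathbb{RP}^1$ of a sextic $W$, subject only to
$$W(b_i)=\varepsilon_iR'(b_i)^2a_i^2.$$

Suppose that $b_i$ is real. At $a_i=0$ the curve breaks into a conic carrying four points and a line carrying two. The latter are real and distinct for large $|c_i|$. For small $a_i$ their parameters are $t=b_i+a_i/x_i$. As $a_i$ changes sign, these roots jump across $b_i$ if their coordinates $x_i$ have the same sign, which can be chosen through $c_i$. Otherwise they stay on opposite sides. We thus have the same jumps and flips as before.

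If all $b_i$ are real, the $\varepsilon_i$ fix the parities of the numbers of roots in the three arcs between them. Jumps connect all distributions with those parities. One of them has roots in every arc, and there all signs of the $a_i$ can be flipped.

If only $b_1$ is real, there are four pieces, distinguished by the choices of square roots $a_1$ and $a_2$. A flip changes the first choice. Carrying two roots once around $\mathbb{RP}^1$, with a jump at $b_1$, turns $W(b_2)$ once around zero and changes both. This proves (F).

The orbits of codimension one are the pencils whose determinant $R$ has one double root, with the corresponding conic of rank two. Such a pencil can be written on $\mathbb R[t]/(R)$ as
$$\varphi\longmapsto\sum_{R=0}\operatorname{Res}\frac{\ell u\varphi^2}{R}\,dt,\qquad\deg\ell\le1.$$
Here $u$ is a unit, which matters only through its signs at the real roots of $R$. Let $t_i$ be the roots of a sextic $W$. By the residue theorem, the six points $(1,t_i,t_i^2)/R(t_i)$ have this pencil as their limit, with $u=-1/W$. Choose $W$ with six simple real roots and the required signs, and move $R$ across its discriminant. This gives (W), and completes the proof of Theorem 3.1(1).

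### 3.6. Transverse arcs

We now prove Theorem 3.1(2). We must find arcs whose first-order deformation is not induced by a vector field $\theta$.

For the algebras of Section 3.2 with $r\ge2$, use
$$\big(xy_i,\ y_iy_l-g_{il}x^{a-1}(x-t),\ x^a(x-t)\big),$$
taking $a=1$ and $g=0$ when $\mathfrak m^2=0$. The equation $\theta(xy_1)=0$ forces $\theta(x)$ to vanish at the origin. Then $\theta(x^{a+1})=0$, whereas the arc sends $x^{a+1}$ to $-x^a$.

In the other cases, if the orbit of $Z$ in $\mathcal M_0$ is not open, take an arc in $\mathcal M_0$ transverse to it. This suffices because the vector fields of weight zero are linear. The open orbits are treated as follows.

- For the plane ideals containing $xy$, replace $x^3$ by $x^3-tx^2$. For generic pencils, replace $x_1^2$ by $x_1^2-tx_1$. The unchanged products force $\theta(0)=0$, so $\theta$ cannot produce the term of lower order.
- For the plane ideals containing $x^2+y^2$, scale by $t$ an allowed configuration on the unit circle with non-zero centroid. The circle equation forces $\theta(0)=0$. The traces of $x$ and $y$ would then have zero derivative, which is false.
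- For $\mathfrak m^3$, replace $x^3$ by $x^3+ty^2$. No translation induces this.
- For $(x^2-y^3,xy^2,y^4)$, replace $xy^2$ by $xy^2+ty^3$. The vector fields of the required weight are multiples of $y\partial_x$, and this field also changes $x^2-y^3$.

All these families are flat and have real support. ∎

## 4. Topology of real multiple point spaces

**Lemma 4.1.** *For $k\le6$, the space $\mathcal U^{\mathbb R}/\Sigma_k$ is connected, if non-empty. If $q$ is real and $f_q$ is stable, the closures of the components of $U(q)^{\mathbb R}/\Sigma_k$ partition $D^k(f_q)^{\mathbb R}/\Sigma_k$.*

*Proof.* The real ideals of a given colength in a real local Artinian algebra form a connected set. Indeed, they are the image of the space of flags of ideals, and each step of a flag is the choice of a hyperplane in $I/\mathfrak mI$.

Hence the proper map from the real points of $\mathcal H$ with real support to $\mathcal D^{\mathbb R}/\Sigma_k$ has non-empty connected fibres. Apply Theorem 3.1 to each local piece of each scheme in a fibre. It follows that the germ of $\mathcal U^{\mathbb R}/\Sigma_k$ is non-empty and connected at every point of $\mathcal D^{\mathbb R}/\Sigma_k$.

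At the origin this gives the first assertion, by the conic structure. The second follows because the unfolding is locally trivial along a stable $f_q$. ∎

For real $q$, the space $U(q)^{\mathbb R}/\Sigma_k$ is open and closed in the fixed set of conjugation on $U(q)/\Sigma_k$. Smith's inequality and Lemma 2.1 give
$$\sum_i\dim H_c^i\big(U(q)^{\mathbb R}/\Sigma_k;\mathbb F_2\big)\le\beta(q).\tag{4.1}$$

**Lemma 4.2** (cf. [BG, Theorem 4.3]). *Let $f_q$ be good and $d=d_k\ge0$. The rational alternating homology of $D^k(f_q)^{\mathbb R}$ and the group $H_c^*(U(q)^{\mathbb R}/\Sigma_k;\mathbb F_2)$ are both concentrated in degree $d$, of dimension $\mu_k$. Conjugation acts trivially on $H_c^d(U(q);\mathbb F_2)$.*

*Proof.* Let $b_{k,i}$ be the real alternating Betti numbers. The integral sign local system is trivial modulo two, so (4.1) gives $\sum_ib_{k,i}\le\mu_k$. Goodness forces equality for all $k$, the degeneration of the real ICSS, and
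$$\sum_{k,i}b_{k,i}t^{i+k-1}=\sum_k\mu_kt^{d_k+k-1}.$$
Differentiate at $t=1$. Since $b_{k,i}=0$ for $i>d_k$, we obtain $b_{k,d_k}=\mu_k$. This exhausts the bound (4.1).

It follows that $\chi_c(U(q)^{\mathbb R})=(-1)^dk!\,\mu_k$. Smith's inequality is thus an equality for the ordered space as well, and so conjugation acts trivially on its cohomology. ∎

**Theorem 4.3.** *Suppose that $f$ has a good real perturbation, $k\le6$, $d=d_k>0$ and $\mu_k>0$. Then $\mu_k=1$. Moreover, $\beta(q)=1$ for every real $q\in T$ such that $U(q)^{\mathbb R}$ has dimension $d$.*

*Proof.* Let $f_{q_0}$ be good, put $X=D^k(f_{q_0})$, and let $G$ be the group generated by conjugation. By Lemma 2.1(3), there is an equivariant triangle
$$\tau_{\le d}R\Gamma(\mathcal D;\mathcal I)\longrightarrow R\Gamma(X;\mathcal I)\longrightarrow E[-d],$$
where $E$ is a quotient of $H_c^d(U(q_0);\mathbb F_2)$. The action on this last group is trivial, so the quotient map induces a surjection in group cohomology. Hence
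$$H_G^*(\mathcal D;\mathcal I)\oplus H_{G,c}^*(U(q_0);\mathbb F_2)\longrightarrow H_G^*(X;\mathcal I)\tag{4.2}$$
is onto.

Let $e:X^{\mathbb R}\to\mathbb F_2$ be locally constant and $\Sigma_k$-invariant, and write $H_G^*(\mathrm{pt})=\mathbb F_2[u]$. By the localization theorem, for large $N$ the class $eu^N$ extends to $H_G^N(X;\mathbb F_2)$. By (4.2), its image in $H_G^N(X;\mathcal I)$ is a sum $a+b$, with $a$ coming from $\mathcal D$ and $b$ from $U(q_0)$.

Restrict this equality to a point $x\in U(q_0)^{\mathbb R}$. The class $b$ restricts to zero, because $H_c^0(U(q_0)^{\mathbb R})=0$ by Lemma 4.2. The restriction of $a$ depends only on the component of $x$ in $\mathcal U^{\mathbb R}$. By Lemma 4.1, $e$ is constant, and therefore $U(q_0)^{\mathbb R}/\Sigma_k$ is connected.

The top compactly supported cohomology of this manifold counts its components which avoid $\partial B$. Thus $\mu_k=1$, and the only component avoids $\partial B$.

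By triviality near $\partial B$, every $U(q)^{\mathbb R}$ avoids $\partial B$. If it has dimension $d$, its quotient by $\Sigma_k$ has a non-zero Borel–Moore fundamental class modulo two [BH]. Then (4.1) gives $\beta(q)\ge1$. ∎

## 5. Critical schemes and corank

### 5.1. Lower bounds for the vanishing homology

We count vanishing cycles by critical points of a discriminant, following Siersma [Si] and Damon and Mond [DM]. The vector fields below are those which Stapleton [St] identified with the logarithmic vector fields on the Hilbert scheme of a surface.

**Lemma 5.1.** *Let $(M,o)$ be the germ of $\mathcal H$ at a non-reduced scheme of length $k\le6$, and let $M^\circ$ be the locus of reduced schemes. Let $s:(M,o)\to(\mathbb C^l,0)$, with $e=\dim M-l\ge1$. Suppose that $o$ is the only stratified critical point in $s^{-1}(0)$, and that $ds$ on its stratum has cokernel of dimension $\kappa\ge1$. If $M_t$ is a generic nearby fibre, then*
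$$\nu:=(-1)^e\chi(M^\circ\cap M_t)\ge\min(\kappa,2).$$

*Proof.* Let $Z$ be the scheme at $o$. Choose polynomial vector fields forming a basis of $\mathcal O_Z^n$. Together with coordinate fields on the smooth factor of $M$, they induce fields $\eta_1,\dots,\eta_{l+e}$ spanning the tangent space of every stratum.

Let $\delta$ be the determinant of the trace form, so that $M^\circ=\{\delta\ne0\}$. Then $\eta_i(\delta)=\gamma_i\delta$ with $\gamma_i$ holomorphic. For a polynomial field, $\gamma_i$ is twice the trace of its action on a fixed polynomial basis of the algebras. At a non-reduced scheme, the Euler field of a non-reduced component gives a combination of the $\eta_i$ which vanishes there and has $\gamma\ne0$.

Let $A$ be the $(l+1)\times(l+e)$ matrix with columns $(\eta_i(s),\gamma_i)$. Away from the critical points of $s$, it therefore drops rank exactly at the critical points of $\delta$ on the fibres in $M^\circ$. By curve selection, $o$ is the only point of $s^{-1}(0)$ where it drops rank. The Euler characteristic formula for $\delta$ over a punctured disc shows that $\nu$ is the number of such points on $M_t$, counted with multiplicity.

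Let $\Delta$ be the variety of matrices of non-maximal rank. It has codimension $e$, and $\nu$ is the degree of the finite germ
$$\big(M\times\Delta,(o,A(o))\big)\longrightarrow\mathbb C^l\times\mathrm{Mat},\qquad(x,A')\longmapsto\big(s(x),A'-A(x)\big).$$
Hence $\nu\ge1$. If $\kappa\ge2$, then $A(o)$ has corank at least two, and $\Delta$ is singular there. A finite germ of degree one from a reduced equidimensional space to a manifold is an isomorphism. So $\nu\ge2$ in that case. ∎

For the rest of this subsection, assume that $k\le6$, that $d=d_k>0$, and that $f$ has no critical scheme of length less than $k$. After shrinking $T$, the same holds for all $f_q$.

Call a functional $\lambda$ on $\mathcal O_Z^p$ *faithful* if it does not vanish on $J^{\oplus p}$ for any non-zero ideal $J$. For $Z$ of length $k$, every non-zero $\lambda\in K(Z,q)$ is faithful, since otherwise a smaller scheme would be critical. In particular, $\lambda\in P^*$ determines $Z$.

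Let $\Lambda\subset T\times P^*$ be the set of all pairs $(q,\lambda)$ with $\lambda\in K(Z,q)$ for some $Z$ of length $k$. It is the proper direct image of the conormals of a stratification. Hence it is analytic and isotropic [KS], and $\dim\Lambda\le m$.

**Proposition 5.2.** *If $f_q$ has a non-reduced critical scheme $Z$ of length $k$, then $\beta(q)<\mu_k$.*

*Proof.* Take $0\ne\lambda\in K(Z,q)$. Let $\psi:(T,q)\to(\mathbb C,0)$ have linear part $\lambda$ and generic quadratic part. At any $q'\ne q$, varying the quadratic part makes $d\psi(q')$ arbitrary. Since $\dim\Lambda\le m$, the point $(q,\lambda)$ is isolated in the intersection of $\Lambda$ with the graph of $d\psi$.

Thus $(Z,q)$ is an isolated critical point of $\psi\circ\pi$, and it is the only one over $q$. As $\pi$ is proper, the Euler integral of $\beta$ over the Milnor fibre of $\psi$ equals $\beta(q)\pm\nu$, where $\nu\ge1$ by Lemma 5.1. This Milnor fibre is a ball, so $\beta$ is not constant near $q$. The result follows from Lemma 2.1(2). ∎

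**Proposition 5.3.** *Let $Z$ be a real non-curvilinear critical scheme of $f$, of length $k$. Then either $\mu_k\ge2$, or there is a real $q\in T$ for which $Z$ is critical and $U(q)^{\mathbb R}$ has dimension $d$.*

*Proof.* Let $I$ and $S$ be the ideal and the stratum of $Z$, and put $P_Z=P\cap I^{\oplus p}$. For $q\in P_Z$, regard $L_{Z,q}$ as the map
$$L_q:T_ZS\to(\mathcal O_Z/\mathbb C)^p,\qquad\varphi\mapsto\varphi(f_q).$$
The image of a non-zero $\varphi\in\operatorname{Hom}(I,\mathcal O_Z)$ is a non-zero ideal. Hence, for faithful $\lambda$,
$$\lambda\big(\varphi(v)\big)=0\ \text{ for all }v\in P_Z\quad\Longrightarrow\quad\varphi=0.\tag{5.1}$$

It follows that the pairs $(q,\lambda)$ with $q\in P_Z$ and $\lambda\in K(Z,q)$ faithful form a manifold $\Omega$, defined over $\mathbb R$. It has a real point with $q=0$. Choose a nearby generic real point $(q,\lambda)$. Then $\kappa=\dim K(Z,q)$ is constant on a neighbourhood of it in $\Omega$. By (5.1), we may also assume that
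$$\lambda\big(\dot Z(f_q)\big)\ne0,\tag{5.2}$$
where $\dot Z$ is given by Theorem 3.1(2).

*Suppose that $\kappa=1$.* Near $Z$ in the Hilbert scheme, write the equations saying that $f_q$ is constant as $\sigma=0$, $h=0$. Here $h$ is the component selected by $\lambda$, and $\sigma$ is a submersion on $S$. The Hilbert scheme is then the product of $M=\{\sigma=0\}$ and a manifold. By Theorem 3.1(1), $\mathcal C\cap M$ is a connected germ of manifold of dimension $d+1$.

Project the arc $Z_t$ to $M$. Since $dh$ vanishes on $T_ZS$, condition (5.2) shows that $h$ changes sign along the projected arc. The arc lies in the closure of $\mathcal C\cap M$, so $h$ takes both signs on $\mathcal C\cap M$. Its zero set separates this manifold, and therefore has dimension $d$. This is the second alternative.

*Suppose that $\kappa\ge2$.* We claim that $N=\ker L_q$ is zero. A vector $v\in P_Z$ lifts to a tangent vector of $\Omega$ exactly when $\lambda(\varphi(v))=0$ for all $\varphi\in N$. Fix $\lambda'\in K(Z,q)$ independent of $\lambda$. The rank of $L_q$ is constant along $\Omega$, so every such $v$ also satisfies $\lambda'(\varphi(v))=0$ for all $\varphi\in N$.

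Consequently there is an endomorphism $A$ of $N$ such that
$$\lambda'\big(\varphi(v)\big)=\lambda\big((A\varphi)(v)\big)\qquad(\varphi\in N,\ v\in P_Z).$$
An eigenvector with eigenvalue $t$ would contradict (5.1) for the faithful functional $\lambda'-t\lambda$. This proves the claim.

Thus $\pi$ embeds a neighbourhood of $(Z,q)$ in its stratum as a submanifold $Y\subset T$ of codimension $\kappa$. Let $(Z',q')$ lie over a generic point of $Y$. Since $\Lambda$ is isotropic, all its covectors over $q'$ are conormal to $Y$. They therefore belong to $K(Z',q')$. By faithfulness, $Z'$ is the only critical scheme of length $k$ of $f_{q'}$. Lemma 5.1, applied to $\pi$, gives
$$\mu_k=\beta(q')+\nu\ge2.\qquad∎$$

### 5.2. The obstruction

**Theorem 5.4.** *Suppose that $f$ has corank at least two and has a good real perturbation. If $k\le6$ and $d_k>0$, then $f$ has no critical scheme of length $k$, and $\mu_k=0$.*

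*Proof.* If there is no critical scheme of length $k$, Thom's isotopy lemma gives $\mu_k=\beta(0)=0$. So it suffices to prove the first assertion. Suppose that it fails, and take $k$ minimal.

Proposition 5.2 gives $\mu_k>0$, and then Theorem 4.3 gives $\mu_k=1$. Together, these two results also show:

$(*)$ If $q$ is real and $U(q)^{\mathbb R}$ has dimension $d_k$, then $f_q$ has no non-reduced critical scheme of length $k$.

We claim that every real subscheme $Z\subset\operatorname{Spec}Q(f)$ of length $k$ is critical. Otherwise $\mathcal H$ would be a product over $T$ near $(Z,0)$. Theorem 3.1(1) would then give $\dim U(0)^{\mathbb R}=d_k$, contrary to $(*)$.

Suppose that $k\ge3$. The algebra $Q(f)$ has length at least $k$ and embedding dimension at least two. Start with a real quotient $\mathbb C[x,y]/\mathfrak m^2$, and enlarge it along a composition series. This produces a real non-curvilinear $Z$ of length $k$, which is critical by the claim. Proposition 5.3 now contradicts either $\mu_k=1$ or $(*)$.

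Suppose that $k=2$. Choose real coordinates with $\partial_1f(0)=\partial_2f(0)=0$, and let $Z$ be the scheme of length two in the first direction. That $Z$ is critical means that some real covector $\ell\ne0$ satisfies
$$\ell(\partial_if(0))=\ell(\partial_1\partial_if(0))=0\quad\text{for all }i.\tag{5.3}$$
We make three small real perturbations, each preserving (5.3).

First, add a vector multiple of $x_2^2$, so that the resulting map $g$ has $\ell(\partial_2^2g(0))\ne0$. Then $\ell\circ g$ takes equal values at two points $y,y'$ of the second axis, on opposite sides of $0$ and arbitrarily close to it. The difference quotient $v$ of $g$ between them is small and satisfies $\ell(v)=0$.

Second, subtract $x_2v$. This makes $(y,y')$ a real double point.

Third, add a polynomial map which vanishes at $y$ and $y'$, has zero $2$-jet at the origin, and makes the two branches transverse.

The resulting $f_q$ has $Z$ critical and $\dim U(q)^{\mathbb R}=d_2$. This contradicts $(*)$. ∎

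## 6. Germs with good real perturbations

**Theorem 6.1.** *Suppose that $7n\le6p$ or $6n\le5p+5$, and that $\mu_k>0$ for some $k$ with $d_k>0$. Then the real germ $f$ has a good real perturbation if, and only if:*

1. *$f$ has corank one;*
2. *each singular $D^k(f)$ with $d_k>0$ is an $A_1$ singularity whose real quadratic form is definite;*
3. *if $d_k=0$ for some $k$, there is a real stable perturbation for which all points of $D^k$ are real.*

*Proof.* Assume that $f$ has a good real perturbation. By hypothesis $f$ is unstable, so its corank is positive. Suppose that the corank is at least two.

If $7n\le6p$, then $d_7\le0$, and Theorem 5.4 contradicts the hypothesis. Otherwise $d_6>0$, so $f$ has no critical scheme of length at most six. Since $\operatorname{Spec}Q(f)$ is critical, it has length at least seven. It therefore contains a non-curvilinear scheme $Z$ of length six. The stratum of $Z$ lies in the boundary of the local curvilinear stratum, which has dimension $6n-5$. Surjectivity of $L_{Z,0}$ then requires $6n-6\ge5p$, contrary to $6n\le5p+5$. This proves (1).

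In corank one, the non-empty spaces $D^k(f)$ with $d_k\ge0$ are isolated complete intersection singularities, with Milnor fibres $D^k(f_q)$ [MN]. Suppose that one of positive dimension is singular. By [BG, Theorems 4.11 and 4.14, Lemma 2.2], goodness implies that it is of type $A_1$ and that $\mu_k=1$. By Lemma 4.2, its real fibre has non-zero top homology, so the quadratic form is definite. This proves (2). Lemma 4.2 with $d_k=0$ gives (3).

Conversely, assume (1)–(3). Let $l$ be the largest integer with $d_l\ge0$ and $D^l(f)\ne\varnothing$. There is a real stable perturbation with a real $l$-tuple point. If $d_l=0$, choose one given by (3). Otherwise, split the curvilinear scheme of length $l$ in the fibre into real points, make the branches transverse, and perturb generically.

For every $k\le l$, the real part of $D^k(f_q)$ is then non-empty. If $d_k>0$, it is a ball when $D^k(f)$ is smooth, and the vanishing sphere when $D^k(f)$ is a definite $A_1$. If $d_k=0$, it is all of $D^k(f_q)$. In each case the equivariant inclusion in $D^k(f_q)$ induces an isomorphism in homology. Comparison of the two ICSSs shows that the perturbation is good. ∎

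**Corollary 6.2.** *In the dimensions of Theorem 6.1, suppose that $p-n$ does not divide $n$. If $f$ has a good real perturbation, then the reduced homology of its stable image has rank at most two. If $f$ has corank at least two, this rank is zero.*

*Proof.* No $d_k$ is zero, so the last assertion follows from Theorem 6.1. Suppose that $f$ has corank one and that $Q(f)=\mathbb C[z]/(z^a)$. The equations of $D^k(f)$ are divided differences. On the space of the variables $z_1,\dots,z_k$ they have order at least $a-k+1$. If $k\le a-2$, this space would be isotropic for the quadratic form of an $A_1$ singularity. Hence only $k=a-1$ and $k=a$ can contribute, each with rank at most one. ∎

**Remark 6.3.** The case left out of Theorem 6.1 is immediate, in any dimensions and any corank. If $\mu_k=0$ whenever $d_k>0$, then (4.1) shows that the corresponding real alternating homology vanishes too. Such a germ has a good real perturbation exactly when condition (3) holds.

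## 7. A germ from $\mathbb C^6$ to $\mathbb C^9$

**Proposition 7.1.** *The corank two germ*
$$f(x,y,u)=\big(u_1,u_2,u_3,u_4,\ x^2+u_1y,\ xy,\ y^2+u_4x,\ u_1x+u_2y,\ u_3x+u_4y\big)$$
*is $\mathscr A$-finite. It has a good real perturbation, whose image has the rational homology of $S^2$.*

*Proof.* Here $Q(f)=\mathbb C[x,y]/\mathfrak m^2$, $d_2=3$ and $d_3=0$. The scheme of length two in a kernel direction $(v_1,v_2)\ne0$ is non-critical provided that the linear map
$$(x,y,u)\mapsto\big(2xv_1+u_1v_2,\ xv_2+yv_1,\ 2yv_2+u_4v_1,\ u_1v_1+u_2v_2,\ u_3v_1+u_4v_2\big)$$
is onto. Its last two components are independent, and they vanish for
$$u=(t_1v_2,-t_1v_1,t_2v_2,-t_2v_1).$$
In the first three components, $x$ and $y$ span the kernel of the covector $(v_2^2,-2v_1v_2,v_1^2)$. On the above $u$, this covector takes the value $t_1v_2^4-t_2v_1^4$, which is not identically zero. So there is no critical scheme of length two, and $\mu_2=0$.

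On a nearby scheme of length three, $1,x,y$ is a basis. If $f$ is constant on it, the first four and the last two components force $u=0$. The other three then say that the coefficients of $x$ and $y$ in $x^2$, $xy$, $y^2$ vanish. These six coefficients are local coordinates on $\mathrm{Hilb}^3(\mathbb C^2)$. Hence the scheme of fibres of length three is a single reduced point.

All other fibres have length at most two and are non-critical. Thus $f$ is stable away from the origin, and so it is $\mathscr A$-finite. Moreover, every small perturbation has exactly one fibre of length three, so $\mu_3=1$.

Replace $x^2$ by $x^2-sx$ and $y^2$ by $y^2-sy$, with $s\ne0$ real. The fibre of length three becomes the set of real points $(0,0)$, $(s,0)$, $(0,s)$ in $u=0$. It stays real for a nearby real stable perturbation, which is good by Remark 6.3. Its only reduced rational homology class has degree $d_3+2=2$. ∎
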